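\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathop{\text{A}}\nolimits}
\newcommand{\E}{\mathop{\text{E}}\nolimits}
\newcommand{\X}{\mathop{\text{X}}\nolimits}
\newcommand{\G}{\mathop{\text{G}}\nolimits}
\newcommand{\F}{\mathop{\text{F}}\nolimits}
\newcommand{\U}{\mathbin{\text{U}}}
\newcommand{\Buchi}{B\"uchi}
\newcommand{\atom}[1]{\textup{\textsf{#1}}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\blank}{\square}
\newcommand{\walk}{\mathit{walk}}
\newcommand{\clock}{\mathit{clock}}
\newcommand{\tab}{\mathit{tab}}
\newcommand{\start}{\mathit{start}}
\newcommand{\err}{\mathit{err}}
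\newcommand{\fall}{\mathit{fall}}

\begin{document}

\title{The exact cost of model checking HyperLTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nondeterministic space needed to model check HyperLTL is determined for every alternating quantifier prefix.
Let the prefix have $k\geq 1$ alternations and an innermost block of $j$ quantifiers.
For systems with $n$ states and formulas of size $m$, the bound is a tower of $k-1$ exponentials topped by $2^{\Theta(m)}\,n^j\log n$.
The lower bound is unconditional, and its dependence on $n$ is attained by one fixed formula.
As a special case, universality of {\Buchi} automata takes space $\Theta(n\log n)$.
For one alternation, matching time bounds are proved under the exponential-time hypotheses.
Under the strong hypothesis, verifying noninference on fair systems takes time $n^{(1\pm o(1))n}$.
\end{abstract}

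\section{Introduction}
\label{sec:intro}

Information-flow policies constrain how the executions of a system relate to one another, which makes them \emph{hyperproperties}~\cite{CS10}.
Koleini, Clarkson, and Micinski~\cite{KCM13} introduced HyperLTL to express such policies.
Their main theorem establishes a model-checking algorithm for formulas with one quantifier alternation, and they leave its complexity open.
Later work answered that question up to polynomial reductions, for the whole logic:
\begin{itemize}
\item Model checking is decidable, at the price of one complementation of a {\Buchi} automaton per alternation~\cite{CFKMRS14,FRS15}.
\item With $k\geq1$ alternations, the problem is complete for $(k-1)$-EXPSPACE in the size of the system (PSPACE if $k=1$), and for $k$-EXPSPACE in the size of the formula~\cite{CFKMRS14,FRS15,Rabe16}. See~\cite{Fin25} for a survey.
\end{itemize}
These results give the height of a tower of exponentials but do not say what stands at its top.
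The algorithms pay twice there.
They raise the number $n$ of states to the power $j$, where $j$ is the length of the innermost quantifier block.
Then they complement the resulting automaton, which turns $N$ states into $2^{\Theta(N\log N)}$.
Completeness under polynomial reductions cannot tell whether either cost is necessary.
Neither can lower bounds on the size of complement automata~\cite{Michel88,Yan08}, because a model checker need not build one.

We show that both costs are necessary, for every prefix.
Write $\exp_0(x)=x$ and $\exp_{r+1}(x)=2^{\exp_r(x)}$.
For formulas of size $m$, the nondeterministic space complexity of model checking is
\[
\exp_{k-1}\bigl(2^{\Theta(m)}\,n^j\log n\bigr).
\]
The upper bound comes from the known algorithm.
The new result is the lower bound, which rests on no complexity assumption.
Taking $k=1$ shows that the algorithm of~\cite{KCM13}, run on the fly with rank-based complementation, uses optimal space.

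The main idea is to use the {\Buchi} condition as memory.
As Michel~\cite{Michel88} observed, an automaton with about $N$ states can test whether the comparisons that a word makes among $N$ objects eventually agree with some linear order.
We let the word also exchange the objects.
The hidden order then becomes a store of $\Theta(N\log N)$ bits, written by exchanges and read by comparisons, on which we run a Turing machine.
This store is checked only in the limit: any finite part of the word may be false.
So we build the higher levels of the tower entirely from conditions that need only hold from some point on.

This paper adds to the theory of HyperLTL by
\begin{itemize}
\item proving matching space bounds for every alternating prefix, jointly in the sizes of the system and the formula,
\item deriving a tight $n\log n$ space bound for {\Buchi} universality and for noninference,
\item proving conditional time bounds for one alternation, with the optimal constant in the exponent for those two problems, and
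\item refining the alternation hierarchy by the length of the innermost block.
\end{itemize}

\S\ref{sec:syntax} fixes notation.
\S\ref{sec:mc} recalls the algorithm and proves the main theorem, using constructions given in appendix~\ref{sec:constructions}.
\S\ref{sec:policies} treats noninference and running time.
\S\ref{sec:hp} gives the hierarchy, and \S\ref{sec:related} discusses earlier work.

\section{Syntax and Semantics}
\label{sec:syntax}

We use path variables, as in~\cite{CFKMRS14}:
\begin{align*}
\phi &::= \A\pi.\,\phi \mid \E\pi.\,\phi \mid \psi\\
\psi &::= p_\pi \mid \atom{low-equiv}(\pi,\pi') \mid \neg\psi \mid \psi\vee\psi \mid \X\psi \mid \psi\U\psi.
\end{align*}
A \emph{computation} is an infinite sequence of \emph{letters}, which are sets of atoms.
Quantifiers $\A$ and $\E$ range over all and some computations of the system.
Formula $p_\pi$ says that atom $p$ is in the current letter of $\pi$.
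Some atoms are designated \emph{low}, and $\atom{low-equiv}(\pi,\pi')$ says that the current letters of $\pi$ and $\pi'$ agree on them.
The temporal connectives have their LTL meaning and advance all computations together.
Connectives $\F$ and $\G$ are the usual abbreviations.
With one alternation, these formulas lie in the fragment $\text{HyperLTL}_2$ of~\cite{KCM13}, where $p_\pi$ is written with a focus connective.

The \emph{size} $m$ of a formula is the number of nodes in its quantifier-free \emph{body} $\psi$.
A \emph{block} of a prefix is a maximal run of like quantifiers.
A prefix has \emph{type} $(k,j)$ if it has $k+1$ blocks and the last has length $j$.
For example, $\A\A\E$ has type $(1,1)$.
Constants hidden by $O(\cdot)$ may depend on the prefix.

As in~\cite{KCM13}, a \emph{system} is a {\Buchi} automaton, and its computations are the words it accepts.
It has $n\geq2$ states and is given by a list of transitions.
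It is a \emph{Kripke structure} if every state is accepting and has a successor, and all transitions leaving a state carry the same letter.
We write $\log n$ for $\lceil\log_2 n\rceil$, and ``almost all'' for ``all but finitely many.''

\section{Model Checking}
\label{sec:mc}

Fix a prefix of type $(k,j)$ with $k\geq1$.
By negating the formula if necessary, assume that the last block is existential.
The algorithm of~\cite{KCM13}, iterated as in~\cite{FRS15}, takes the following steps:
\begin{enumerate}
\item Translate the body $\psi$ to a {\Buchi} automaton with $2^{O(m)}$ states that reads tuples of computations~\cite{VW94}.
\item Intersect it with $j$ copies of the system, one for each variable of the last block, and project those variables away. Call the result $B_1$.
\item For $r=1,\dots,k$, complement $B_r$, intersect with one copy of the system for each variable of the next block outward, and project those variables away. Call the result $B_{r+1}$.
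\item Test $B_{k+1}$ for emptiness. It is nonempty iff the formula holds (if the first block is existential) or fails (if the first block is universal).
\end{enumerate}
Intersections use the usual counter that cycles through the acceptance conditions.
For complementation we use the construction of Kupferman and Vardi~\cite{KV01}.
Given an automaton with $N$ states, it yields one whose states consist of two sets of states and a map from states to $\{0,\dots,2N\}$.
A transition of the complement can be checked by going through the pairs of original states.

Define
\[
S(n,m)=\exp_{k-1}\bigl(2^m\,n^j\log n\bigr).
\]
Our main theorem says that this is the cost of the algorithm, and that no algorithm does better.

\begin{theorem}\label{thm:main}
Let $Q$ be any prefix of type $(k,j)$ with $k\geq1$.
\begin{enumerate}
\item[(a)] Formulas with prefix $Q$ and size $m$ can be checked on systems with $n$ states in nondeterministic space $S(n,O(m))$, plus space logarithmic in the input length.
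\item[(b)] There are formulas $\phi_4,\phi_5,\dots$ with prefix $Q$ over a fixed set of atoms, where $\phi_m$ has size $O(m)$, with the following property.
Let $\mu:\mathbb N\to\{4,5,\dots\}$, and let $L$ be a language in $\NSPACE(S(c\ell,\mu(\ell)))$ for some constant $c$.
Then a logarithmic-space reduction maps each word $y$ of length $\ell$ to a Kripke structure $K_y$ with $\Theta(\ell)$ states and transitions, such that
\[
y\in L \quad\text{iff}\quad K_y\models\phi_{\mu(\ell)}.
\]
\item[(c)] Suppose $\mu(\ell)$ is computable in space $O(\mu(\ell)+\log\ell)$.
Then for some such $L$, no nondeterministic algorithm decides the instances $(K_y,\phi_{\mu(\ell)})$ in space $o(S(\ell,\mu(\ell)))$.
\end{enumerate}
In particular, checking the single formula $\phi_4$ is complete for the class $\NSPACE(\exp_{k-1}(O(n^j\log n)))$ under reductions that produce linearly many states.
It cannot be done in space $\exp_{k-1}(o(n^j\log n))$.
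\end{theorem}

We use two standard facts~\cite{Imm88,Sze88}, for space bounds that are at least logarithmic.
Nondeterministic space is closed under complement.
Consequently, by diagonalization, for each space-constructible $f$ with $\log\ell=o(f(\ell))$, some language in $\NSPACE(f)$ lies in no $\NSPACE(f')$ with $f'=o(f)$.
The substance of the theorem is the following reduction, which is proved in appendix~\ref{sec:constructions}.

\begin{proposition}\label{prop:reduction}
Let $Q$ be a prefix of type $(k,j)$, with $k\geq1$, that begins with $\E$.
Let $T$ be a nondeterministic Turing machine with a read-only binary input and one binary work tape.
There are formulas $\phi_m$, for $m\geq4$, and Kripke structures $K_{n,x}$, for $n\geq\max(2,|x|)$, over a fixed set of atoms, such that:
\begin{enumerate}
\item[(i)] If $K_{n,x}\models\phi_m$, then $T$ accepts $x$.
\item[(ii)] If $T$ accepts $x$ using at most $S(n,m)$ work cells, then $K_{n,x}\models\phi_m$.
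\end{enumerate}
Formula $\phi_m$ has prefix $Q$ and size $O(m)$, and is computable in space $O(m)$.
Structure $K_{n,x}$ has $\Theta(n)$ states and transitions, and is computable in space $O(\log n)$.
Each of its states is determined by its letter together with the preceding state, or by its letter alone at the start of a path.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $N_r\geq n$ bound the number of states of $B_r$.
We can take $N_1=2^{O(m)}n^j$ and $N_{r+1}=2^{O(N_r\log N_r)}$, since the copies of the system contribute only a factor $n^{O(1)}$ in step~3.
So $N_1\log N_1=2^{O(m)}n^j\log n$, and by induction $N_k\log N_k\leq S(n,O(m))$.

No automaton is stored.
A state of $B_{k+1}$ takes $O(N_k\log N_k)$ bits, and letters are represented by pointers into the input.
To check a transition of $B_{r+1}$, go through the letters for the projected variables and the pairs of states of $B_r$, and check transitions of $B_r$ recursively.
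The recursion has constant depth.
Nonemptiness is verified by guessing a lasso one state at a time.
Closure under complement handles emptiness and the initial negation.

(b) Suppose first that $Q$ begins with $\E$.
Apply Proposition~\ref{prop:reduction} to a universal machine $T$.
On input $x=\langle T'\rangle y$, it simulates machine $T'$ on $y$.
It turns a computation in space $s$ into one in space $c_{T'}(s+\log|y|)$, where $c_{T'}$ depends only on $T'$.
The formulas $\phi_m$ thus depend only on $Q$ and $m$.

Let $T'$ accept $L$ in space $O(S(c\ell,\mu(\ell)))$.
For integers $d\geq1$ we have $S(dn,m)\geq d\,S(n,m)$.
So if $n=c'(\ell+2)$ for a large enough constant $c'$, then $n\geq|x|$, and for $y\in L$ machine $T$ accepts $x$ within $S(n,\mu(\ell))$ cells.
Take $K_y=K_{n,x}$.

If $Q$ begins with $\A$, apply this argument to the dual prefix and the complement of $L$, then negate the formulas.

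(c) Function $f(\ell)=S(\ell,\mu(\ell))$ is space constructible.
Choose $L$ in $\NSPACE(f)$ and outside $\NSPACE(f')$ for all $f'=o(f)$.
The instance for $y$ is computable in space $O(\mu(\ell)+\log\ell)=o(f(\ell))$.
An algorithm for these instances that used space $o(f(\ell))$ would therefore decide $L$ in space $o(f(\ell))$, recomputing bits of the instance as needed.

The last two claims are the case $\mu=4$.
\end{proof}

The theorem leaves the constant in $O(m)$ undetermined.
For deterministic algorithms its lower bound still holds, and Savitch's theorem gives the square of its upper bound.

\paragraph*{Formulas without alternation.}
When $k=0$ there is no complementation, and space $O(m+\log n)$ suffices, plus space logarithmic in the input length.
This case includes LTL model checking and is treated in~\cite{CFKMRS14,FRS15}.

\section{Security Policies}
\label{sec:policies}

The simplest policy with an alternation is \emph{noninference}~\cite{McLean94}.
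It requires every computation to look, to a low observer, like one with no high activity:
\begin{equation}\label{eq:ni}
\A\pi.\E\pi'.\ \G\bigl(\neg\atom{high}_{\pi'}\wedge\atom{low-equiv}(\pi,\pi')\bigr).
\end{equation}
Universality of {\Buchi} automata reduces to it at the cost of one state.
Given an automaton $B$, encode its letters by low atoms.
Add an initial, accepting state that loops on every letter, with $\atom{high}$ true.
The resulting system satisfies~\eqref{eq:ni} iff $B$ accepts every word.

\subsection{Space}

\begin{corollary}\label{cor:space}
Universality of $n$-state {\Buchi} automata over a binary alphabet can be decided in nondeterministic space $O(n\log n)$ but not $o(n\log n)$.
The same holds for noninference of $n$-state systems with one low and one high atom.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main}(a) and the reduction above.
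For the lower bounds, take $\phi_4=\A\pi.\E\pi'.\,\psi$ and $K=K_y$ from Theorem~\ref{thm:main}.
By the last sentence of Proposition~\ref{prop:reduction}, the words that are not computations of $K$ are recognized with $O(\ell)$ states.
So are the words $\pi$ that satisfy $\E\pi'.\,\psi$, by automaton $B_1$.
The union of the two automata is universal iff $K\models\phi_4$.
Writing each letter as its vector of truth values gives a binary alphabet and multiplies the number of states by a constant.
\end{proof}

For noninference, the logarithm is caused by the acceptance condition of the system.
On a Kripke structure, all states of $B_1$ can be taken accepting, the subset construction complements it, and space $O(n)$ suffices.
In Theorem~\ref{thm:main} the systems are Kripke structures, and the {\Buchi} condition comes from the formula.

\subsection{Time}

Superpolynomial time bounds for these problems would separate P from PSPACE, so we turn to standard hypotheses~\cite{IP01}.
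The \emph{exponential-time hypothesis} (ETH) implies that 3-SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$.
The \emph{strong} hypothesis (SETH) says that for each $\varepsilon>0$ there is a clause width for which SAT cannot be solved in time $2^{(1-\varepsilon)\nu}$.
In this subsection, running times omit factors polynomial in the input length.
The hard instances have polynomially many letters, hence $O(\log n)$ low atoms.

\begin{theorem}\label{thm:time}
\leavevmode
\begin{enumerate}
\item[(a)] {\Buchi} universality and noninference can be decided in time $n^{(1+o(1))n}$.
Under SETH, neither can be decided in time $n^{(1-\varepsilon)n}$ for any $\varepsilon>0$.
\item[(b)] Each fixed formula of type $(1,j)$ can be checked in time $2^{O(n^j\log n)}$.
Under ETH, for every $j\geq1$, some fixed formula with prefix $\A\E^j$ cannot be checked in time $2^{o(n^j\log n)}$.
\end{enumerate}
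\end{theorem}
\begin{proof}
\emph{Upper bounds.}
Schewe's construction~\cite{Schewe09} complements an $n$-state automaton using $n^{(1+o(1))n}$ states and that many transitions per letter, and the successors of a state are given explicitly.
Emptiness takes linear time, which settles universality.
For noninference, delete the transitions with $\atom{high}$, project to the low atoms, complement, and intersect with the low projection of the system.
For (b), build $B_2$ explicitly.

\emph{The reduction.}
Take a CNF formula of bounded width with $\nu$ variables and distinct nonempty clauses numbered $0,\dots,D-1$.
Then $D=\nu^{O(1)}$.
Let $g\geq4$ be least such that $g^jt\geq\nu$, where $t=\lfloor\log_2g-\log_2\log_2g\rfloor$.
Then
\[
g^j\log_2g=(1+o(1))\nu \qquad\text{and}\qquad 2^t=o(g).
\]
Split the variables into groups of at most $t$, indexed by $i\in\{1,\dots,g\}^j$.
Read a \emph{value} $v\in\{0,\dots,2^t-1\}$ as an assignment to a group.
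The letters are the triples $(c,i,v)$ such that assigning $v$ to group $i$ makes clause $c$ true.

Define an automaton $B$ with two parts.
The first has an initial state $s_i$ for each group, and a state $r_v$ and an accepting state $r'_v$ for each value.
On every letter, $s_i$ and $r_v$ loop, and $r'_v$ moves to $r_v$.
On letter $(c,i,v)$ there are also transitions
\[
s_i\to r'_v \qquad\text{and}\qquad r_u\to s_i\quad\text{for all }u>v.
\]
This part accepts a word iff some group occurs with two different values, each infinitely often.
Indeed, if group $i$ does so with $v<u$, a run can cycle through $s_i,r'_u,r_u$ forever.
Otherwise each group $i$ eventually occurs with at most one value $v_i$.
A run that then leaves $s_i$ can next enter $s_{i'}$ only if $v_{i'}<v_i$, so no run is accepting.

The second part accepts a word iff a letter with clause $c$ is somewhere followed by a letter whose clause is not $c+1\bmod D$.
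It guesses the position and an incorrect bit, so it needs $O(\log\nu)$ states.

A word rejected by $B$ mentions every clause infinitely often, and eventually uses one value per group.
Those values satisfy all clauses.
Conversely, a satisfying assignment gives a rejected word that cycles through the clauses.
So $B$ is universal iff the CNF formula is unsatisfiable.

\emph{Lower bound in (a).}
With $j=1$, automaton $B$ has $n=(1+o(1))g$ states, so $n\log_2n=(1+o(1))\nu$.
Time $n^{(1-\varepsilon)n}$ would solve SAT of every width in time $2^{(1-\varepsilon+o(1))\nu}$.
Noninference needs one more state.

\emph{Lower bound in (b).}
We distribute $B$ over $j$ computations.
The system is a disjoint union of components $A_0,\dots,A_j$, with the letters $(c,i,v)$ encoded by low atoms.
\begin{itemize}
\item $A_0$ is a single initial, accepting state that loops on every letter.
\item $A_1$ is $B$ with each state $s_i$ replaced by $s_{i_1}$, where $i=(i_1,\dots,i_j)$. It has $g$ such states.
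\item For $h\geq2$, $A_h$ has states $s_1,\dots,s_g$ and a hub. All are initial and accepting, and all loop on every letter. On $(c,i,v)$ it can also move from $s_{i_h}$ to the hub, and from the hub to $s_{i_h}$.
\end{itemize}
Atom $\atom{comp}^h$ labels the transitions of $A_h$, and atom $\atom{in}$ labels the transitions whose source is an $s$-state.
Neither is low.
The formula is
\[
\A\pi.\E\pi_1\dots\E\pi_j.\ \G\bigwedge_{h=1}^j\Bigl(\atom{low-equiv}(\pi,\pi_h)\wedge\atom{comp}^h_{\pi_h}\wedge(\atom{in}_{\pi_h}\leftrightarrow\atom{in}_{\pi_1})\Bigr).
\]
Its body says that $A_1,\dots,A_j$ read the word of $\pi$ and are in $s$-states at the same times.
So they enter and leave $s$-states together, and on letter $(c,i,v)$ they can do so only at the tuple $(s_{i_1},\dots,s_{i_j})$.
Such tuples of runs are exactly the runs of $B$, with that tuple standing for $s_i$.
Since $A_0$ generates every word, the formula holds iff $B$ is universal.
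The system has $n=O(g)$ states, so $n^j\log n=O(\nu)$.
Time $2^{o(n^j\log n)}$ would solve 3-SAT in time $2^{o(\nu)}$.
\end{proof}

\section{Hyperproperties}
\label{sec:hp}

Koleini et al.~\cite{KCM13} classify hyperproperties by their number of alternations, and that hierarchy is strict~\cite{FKTZ23}.
Theorem~\ref{thm:main} splits each alternating level into infinitely many.
Order the types $(k,j)$ lexicographically.

\begin{corollary}
For every prefix of type $(k,j)$ with $k\geq1$, some formula with that prefix is not equivalent, even on finite Kripke structures, to any Boolean combination of formulas of smaller type.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(a) and the alternation-free bound, a fixed formula of smaller type can be checked in space $\exp_{k-1}(o(n^j\log n))$.
So can a Boolean combination of such formulas.
Formula $\phi_4$ cannot.
\end{proof}

For example, no number of additional universal quantifiers makes up for one missing existential quantifier in $\A\E^{j}$.

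\section{Related Work}
\label{sec:related}

Clarkson et al.~\cite{CFKMRS14} extend the algorithm of~\cite{KCM13} to all of HyperLTL by reduction to quantified propositional temporal logic (QPTL).
Finkbeiner, Rabe, and S\'anchez~\cite{FRS15} and Rabe~\cite{Rabe16} give the direct algorithm and the completeness results quoted in \S\ref{sec:intro}.
Theorem~\ref{thm:main}(a) is a careful count of the space used by their algorithm, which also underlies current tools~\cite{BF23,Pacheco26}.
Bonakdarpour and Finkbeiner~\cite{BF18} classify the problem on trees and acyclic structures, where it is much easier.

Stockmeyer~\cite{Stock74} introduced the technique of using a short formula that measures one distance to measure an exponentially longer one.
Sistla, Vardi, and Wolper~\cite{SVW87} apply it to QPTL.
The upper levels of our construction follow this technique, adapted to conditions that hold only eventually.
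They also prove {\Buchi} universality PSPACE-complete.
The classical reduction to universality~\cite{MS72} simulates a constant number of tape cells per state.
We know of no earlier superlinear space bound in the number of states.

Michel~\cite{Michel88} proves that complementation can need $n!$ states, and Yan~\cite{Yan08} and Schewe~\cite{Schewe09} determine the blow-up to within a polynomial factor.
Our test that comparisons eventually agree with a linear order is Michel's.
Kupferman and Piterman~\cite{KP09} show that the shortest lasso rejected by a {\Buchi} automaton can have superexponential length.
Their result is the closest precursor of Corollary~\ref{cor:space} and of the keyed counter in Lemma~\ref{lem:machines}.
These works bound the size of an automaton or a witness, whereas we bound the resources of every decision procedure.

Lokshtanov, Marx, and Saurabh~\cite{LMS18} develop $2^{\Omega(n\log n)}$ lower bounds under ETH.
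Kim and Gon\c{c}alves~\cite{KG12} prove one for constraints on permutations, and Casares et al.~\cite{CPPST24} use such constraints to prove one for Rabin games.
The reduction in Theorem~\ref{thm:time} takes from this line of work the idea of storing about $\log n$ bits in the rank of one object.

\appendix

\section{Lower-bound Constructions}
\label{sec:constructions}

This appendix proves Proposition~\ref{prop:reduction}.
Fix $k$, $j$, and $T$.
We may assume that every block but the last has length one, since unused quantifiers can be added afterward.

The last block will measure a distance $W_1\approx m2^mn^j$.
A formula that measures a distance $W$ lets us describe the runs of a machine with $W$ cells.
If that machine is a counter, its runs measure a much longer distance.
After $k-1$ counters, a final machine simulates $T$.

\subsection{System construction}

Let $z=z_0\dots z_{n-1}$ be $x$ padded with a symbol $\#$ to length $n$.
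Let $\Gamma$ be a finite alphabet that contains all letters introduced below.
It depends only on $T$.

The states of $K_{n,x}$ are the triples $(i,a,\gamma)\in\mathbb Z_n\times\{0,1\}\times\Gamma$, and those with $i=0$ are initial.
State $(i,a,\gamma)$ has a transition to $(i+a,a',\gamma')$ for all $a'$ and $\gamma'$.
Its letter records $\gamma$ and $z_i$.
The letter also contains $\atom{go}$ iff $a=1$, $\atom{first}$ iff $i=0$, and $\atom{last}$ iff $i=n-1$.
This structure has the properties listed at the end of Proposition~\ref{prop:reduction}.

A computation thus has two independent parts.
Its \emph{data word} is an arbitrary word in $\Gamma^\omega$.
Its \emph{pointer} $i$ starts at $0$, and at each step either stays or advances around a ring of length $n$.

\subsection{Machine construction}

\paragraph*{Machines.}
An \emph{ordinary machine} is a nondeterministic one-tape Turing machine.
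At \emph{width} $W\geq n+2$ it has cells $0,\dots,W-1$.
The first and last hold end markers $\lend$ and $\rend$, which are never crossed, overwritten, or written elsewhere.
In the \emph{start configuration}, the tape is $\lend\,z\,\blank^{W-n-2}\,\rend$, the head is on cell $0$, and the state is $q_0$.
There is exactly one transition $t_0$ out of $q_0$.

A \emph{keyed machine} also has a \emph{key} $\kappa_i$ in each cell $i$.
The keys are distinct numbers, and they are arbitrary in the start configuration.
A transition taken at a cell $i<W-1$ may carry one of three instructions:
\begin{itemize}
\item $\atom{swap}$ exchanges $\kappa_i$ and $\kappa_{i+1}$.
\item $\atom{less}$ enables the transition only if $\kappa_i<\kappa_{i+1}$.
\item $\atom{greater}$ enables the transition only if $\kappa_i>\kappa_{i+1}$.
\end{itemize}

\paragraph*{Tableaux.}
The \emph{row} of a step is the tape content before that step, with the scanned symbol replaced by the transition taken.
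It is a word of length $W$, and it does not record the keys.
The \emph{start row} is $t_0\,z\,\blank^{W-n-2}\,\rend$.
Consider an infinite run that begins in the start configuration and returns to it infinitely often, possibly with the keys rearranged.
A \emph{tableau} is a word in $\Gamma^\omega$ that has the concatenated rows of such a run as a suffix.
Prepending any finite word to a tableau gives a tableau.

A \emph{clock of period $W$} is a set of positions that, from some point on, coincides with a residue class modulo $W$.

\begin{lemma}\label{lem:machines}
There are four machines, independent of $W$, $n$, and $x$, with the following properties at every width $W\geq\max(16,n+2)$.
\begin{enumerate}
\item[(a)] Two are \emph{counters}, one ordinary and one keyed.
Each has a tableau, and each has a number $W'$ such that the positions of $t_0$ in any of its tableaux form a clock of period $W'$.
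For the ordinary counter $W'\geq W\cdot2^{W-2}$, and for the keyed counter $W'\geq W\cdot W!$.
\item[(b)] Two are \emph{simulators}, one ordinary and one keyed.
Each has a tableau only if $T$ accepts $x$.
The ordinary simulator has one if $T$ accepts $x$ within $W-2$ cells.
The keyed simulator has one if $T$ accepts $x$ within $\frac14W\log_2W$ cells.
\end{enumerate}
\end{lemma}
\begin{proof}
Each machine works in \emph{rounds}.
It keeps $z$ intact on one track of its tape.
It ends a round by erasing the other tracks and returning to the start configuration, and it enters $q_0$ at no other time.

In a round, the ordinary counter counts deterministically in binary on $W-2$ cells, from zero until overflow.
All rounds have the same number of steps, at least $2^{W-2}$, and each step contributes $W$ letters.
In a round, the ordinary simulator guesses a computation of $T$ on $x$.
It ends the round if that computation accepts, and gets stuck if it rejects or runs out of cells.

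A keyed machine can hold a constant number of $O(\log W)$-bit integers on extra tracks.
Using adjacent swaps, it can exchange the keys of any two cells.
It can also compare them, by moving one next to the other, branching on $\atom{less}$ and $\atom{greater}$, and moving it back.
Exactly one branch is enabled, so these operations are deterministic.

Store data in the inversion table~\cite{Knuth} of the keys:
\[
d_i=\bigl|\{h<i : \kappa_h>\kappa_i\}\bigr|\in\{0,\dots,i\}.
\]
The machine reads digit $d_i$ by making $i$ comparisons.
If $d_i<i$, it increases $d_i$ by one by exchanging $\kappa_i$ with the largest smaller key in an earlier cell.
If $d_i>0$, it decreases $d_i$ by one by exchanging $\kappa_i$ with the smallest larger key in an earlier cell.
No other digit changes.
For $h<i$, this is because the exchanged keys are adjacent in value among cells $0,\dots,i$, so cells $0,\dots,i-1$ keep their relative order.
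For $h>i$, both $\kappa_h$ and the set of earlier keys stay the same.
The digits are therefore independent registers that can be read and written.

In a round, the keyed counter increments $(d_0,\dots,d_{W-1})$ as a mixed-radix number until it overflows to zero.
All digits are zero exactly when the keys are increasing.
So every round after the first starts with increasing keys.
These rounds all consist of the same transitions, and they pass through all $W!$ values.

The keyed simulator begins a round by setting all digits to zero.
It then behaves like the ordinary simulator, but keeps the work tape of $T$ in the digits $d_i$ with $i\geq\lfloor W/2\rfloor$.
Each of those holds $\lfloor\log_2(W/2)\rfloor$ bits.
Together they hold at least $\frac W2(\log_2W-2)\geq\frac14W\log_2W$ bits.
\end{proof}

\subsection{Formula construction}

Let $W_1=m2^mn^j+2$.
Let $W_2$ be the number $W'$ for the keyed counter at width $W_1$.
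For $r\geq2$, let $W_{r+1}$ be the number $W'$ for the ordinary counter at width $W_r$.
Since $m\geq4$, all these widths satisfy the hypothesis of Lemma~\ref{lem:machines}.
All formulas below are interpreted in $K_{n,x}$, and none depends on $n$ or $x$.

\paragraph{1. Walks.}
A \emph{walk} is an infinite sequence of pairs $(p_i,e_i)$, consisting of a position and an offset $e_i\in\{-1,0,1\}$, such that $p_{i+1}=p_i+W_1+e_i$ for all $i$.
A data word represents it by having letter $\atom{mark}_{e_i}$ at position $p_i$, and no other marks.

\begin{lemma}\label{lem:walk}
There is a quantifier-free formula $\walk(\pi_1,\dots,\pi_j)$ of size $O(m)$ such that, whenever it holds, the data word of $\pi_1$ represents a walk.
Every walk arises in this way.
\end{lemma}
\begin{proof}
Let $C$ be the word of length $m2^m$ that lists the $m$-bit numerals for $0,\dots,2^m-1$ in order, most significant bit first.
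Flags on its letters indicate the end of each numeral and the end of $C$.
The first part of the formula says that the data word of $\pi_1$ has the form
\[
\atom{idle}^*\ \prod_{i\geq0}\bigl(\atom{mark}_{e_i}\ C^{c_i}\ \atom{idle}^{1+e_i}\bigr),\qquad c_i\geq1.
\]
This is the standard LTL counter.
Each numeral has $m$ letters.
A numeral that follows a mark or an end of $C$ is all zeros.
A numeral ends $C$ iff it is all ones.
In every other numeral, a bit differs from the bit $m$ positions later iff all later bits of its own numeral are $1$.
The first and last of these conditions use $O(m)$ nested $\X$ connectives.
The others, and the placement of marks and idle letters, take constant size.

The second part makes three demands, each of constant size:
\begin{itemize}
\item The pointer of $\pi_1$ advances exactly at the last letters of the copies of $C$.
\item For $h<j$, the pointer of $\pi_{h+1}$ advances exactly when that of $\pi_h$ advances from $n-1$.
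\item A copy of $C$ is directly followed by another iff, at its last letter, some pointer is not at $n-1$.
\end{itemize}
The pointers start at $0$, so they count completed copies of $C$ modulo $n^j$.
Hence $c_i=n^j$ for all $i$, and consecutive marks are $1+m2^mn^j+1+e_i=W_1+e_i$ apart.
The first position and the offsets are unconstrained.
\end{proof}

\paragraph{2. Clocks.}
We define formulas $\clock_r(\bar\pi)$ by induction on $r$.
Tuple $\bar\pi$ has $j$ variables if $r=1$, and one variable otherwise.
One letter of $\Gamma$ is designated the \emph{tick} of level $r$.
We maintain two properties of the ticks in the data word of the first variable:
\begin{enumerate}
\item[(C1)] If $\clock_r(\bar\pi)$ holds, the ticks form a clock of period $W_r$.
\item[(C2)] For each residue class modulo $W_r$, some $\bar\pi$ satisfies $\clock_r$ and has ticks that eventually coincide with that class.
\end{enumerate}
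Formula $\clock_1$ says that $\walk$ holds and all offsets are $0$.
Its tick is $\atom{mark}_0$.
Lemma~\ref{lem:walk} gives (C1) and (C2).
The higher clocks are defined after Lemma~\ref{lem:tab}.

\paragraph{3. Rows.}
Assume that $\clock_r$ is defined, and let $W=W_r$.
Let $P$ be a machine, keyed if $r=1$ and ordinary otherwise.
We want a formula saying that the data word $w=w_0w_1\dots$ of a variable $\tau$ is a tableau of $P$ at width $W$.

A \emph{left letter} is $\lend$ or a transition that reads $\lend$.
As usual, the letter in a cell of the next row is constrained only by that cell and its two neighbors in the current row.
Let $R\subseteq\Gamma^4$ be the resulting relation on these three letters and the new one, disregarding keys.
It says that the new letter holds the symbol that the step leaves in the cell.
It also says that the new letter is a transition iff the step leaves the head on that cell, in which case the transition starts from the state just entered.
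Neighbors beyond an end marker are ignored.
Note that $R$ forces its fourth letter to be a left letter iff its second is.

Every tableau satisfies the following conditions:
\begin{enumerate}
\item[(T1)] Infinitely many factors of $w$ lie in $t_0\,z\,\blank^*\,\rend$ and are followed by a left letter.
\item[(T2)] $(w_{p-1},w_p,w_{p+1},w_{p+W})\in R$ for almost all $p$.
\item[(T3)] Only finitely many pairs of left letters are less than $W$ apart.
\end{enumerate}
Conversely, suppose they hold.
By (T2), the left letters eventually recur with period $W$.
By (T1) there are infinitely many, so by (T3) consecutive ones are eventually exactly $W$ apart.
Every sufficiently late factor in (T1) is therefore the start row.
From such a row on, induction with (T2) shows that $w$ consists of the rows of a run of $P$, except that the guards $\atom{less}$ and $\atom{greater}$ are not enforced.
So for an ordinary machine, (T1)--(T3) hold iff $w$ is a tableau.

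To express (T1), we use the pointer of $\tau$ to read $z$.
Let $\atom{read}$ say that the pointer advances and the data letter is the symbol $z_i$ under the pointer.
Let $\atom{left}$ say that the data letter is a left letter.
With all propositions referring to $\tau$, define $\start(\tau)$ to be $\G\F(t_0\wedge\X(\atom{first}\wedge\theta))$, where
\[
\theta=(\atom{read}\wedge\neg\atom{last})\U\Bigl(\atom{read}\wedge\atom{last}\wedge\X\bigl(\blank\U(\rend\wedge\X\atom{left})\bigr)\Bigr).
\]
This formula implies (T1).
Any tableau satisfies it when paired with a pointer that goes once around the ring in each start row of the run and otherwise waits at $0$.

Let $\err(\tau,\bar\pi)$ say that, for infinitely many pairs $p<p'$ of consecutive ticks of $\bar\pi$, either
\[
(w_p,w_{p+1},w_{p+2},w_{p'+1})\notin R
\]
or the interval $[p,p')$ contains two left letters.
This takes constant size: enumerate the tuples of letters, and use $\U$ to reach the next tick.
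If $\clock_r\wedge\err$ holds for some $\bar\pi$, then (T2) or (T3) fails, by (C1).
If (T2) or (T3) fails, then infinitely many violations begin in one residue class modulo $W$.
By (C2), some $\bar\pi$ then satisfies $\clock_r\wedge\err$.
Hence
\begin{equation}\label{eq:local}
\A\bar\pi.\ \neg(\clock_r\wedge\err)\quad\text{holds iff (T2) and (T3) hold.}
\end{equation}

\paragraph{4. Keys.}
For $r=1$ we must also enforce the guards.
View a pair $(p,e)$ as an edge from position $p$ to position $p+W+e$.
It is a \emph{wire} in the following cases:
\begin{itemize}
\item $e=1$ and $w_p$ carries $\atom{swap}$.
\item $e=-1$ and $w_{p-1}$ carries $\atom{swap}$.
\item $e=0$ and neither $w_p$ nor $w_{p-1}$ carries $\atom{swap}$.
\end{itemize}
It is a \emph{descent} if $e=1$ and $w_p$ carries $\atom{greater}$, or if $e=-1$ and $w_{p-1}$ carries $\atom{less}$.
In the rows of a run, a wire follows one key to the next row.
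A descent leads from the key that a guard claims is larger to the key it claims is smaller.

Let $\fall(\tau,\bar\pi)$ say that almost all pairs of the walk represented by $\pi_1$ are wires or descents, and infinitely many are descents.
This has the form $\F\G\alpha\wedge\G\F\beta$, where $\alpha$ and $\beta$ inspect two adjacent positions, so it takes constant size.
Now define
\[
\tab_{r,P}(\tau)=
\begin{cases}
\start\wedge\A\bar\pi.\ \bigl(\neg(\clock_1\wedge\err)\wedge\neg(\walk\wedge\fall)\bigr) & \text{if }r=1,\\[2pt]
\start\wedge\A\bar\pi.\ \neg(\clock_r\wedge\err) & \text{if }r\geq2.
\end{cases}
\]

\begin{lemma}\label{lem:tab}
The data words of the computations that satisfy $\tab_{r,P}$ are exactly the tableaux of $P$ at width $W_r$.
\end{lemma}
\begin{proof}
For $r\geq2$ this follows from step~3, so let $r=1$.

($\supseteq$) Let $w$ be a tableau.
With a suitable pointer it satisfies $\start$, and it satisfies~\eqref{eq:local}.
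In the underlying run, the key stays the same along a wire and strictly decreases along a descent.
There are only $W$ keys, so no walk satisfies $\fall$.

($\subseteq$) Let $\tau$ satisfy $\tab_{1,P}$.
By step~3, a suffix of its data word consists of the rows of a run with unenforced guards, and infinitely many of them are start rows.
The wires partition the positions of that suffix into $W$ \emph{threads}, each of which meets every row once.
Define a directed graph $H$ on the threads, with an edge from $u$ to $v$ iff infinitely many descents lead from $u$ to $v$.

Suppose $H$ has a cycle.
Start on one of its threads, follow wires until a descent leads to the next thread of the cycle, take that descent, and continue forever.
This is a walk with infinitely many descents.
By Lemma~\ref{lem:walk}, some $\bar\pi$ satisfies $\walk\wedge\fall$, a contradiction.

So $H$ is acyclic.
Assign distinct keys to the threads, decreasing along the edges of $H$.
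These keys move exactly as the $\atom{swap}$ instructions prescribe.
Almost all descents correspond to edges of $H$, so almost all guards are true.
Choose a start row that comes after the last false guard.
From there on, the rows are those of a run of $P$, and the data word is a tableau.
\end{proof}

To complete the induction, let $\clock_{r+1}$ be $\tab_{r,P}$, where $P$ is the keyed counter if $r=1$ and the ordinary counter otherwise.
Its tick is the letter $t_0$ of $P$.
Property (C1) follows from Lemmas~\ref{lem:tab} and~\ref{lem:machines}(a).
So does (C2), because prepending letters to a tableau shifts its ticks to any residue class.

\paragraph*{Correctness of the construction.}
\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $P$ be the keyed simulator if $k=1$ and the ordinary simulator otherwise.
Let $\phi_m$ be the prenex form of $\E\tau.\ \tab_{k,P}(\tau)$.

Formula $\tab_{1,\cdot}$ has prefix $\A^j$ and size $O(m)$.
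For $r\geq2$, formula $\tab_{r,\cdot}$ contains a single occurrence of a formula $\tab_{r-1,\cdot}$, negated and under one universal quantifier.
The rest of it has constant size and no quantifiers.
By induction, $\tab_{k,P}$ has size $O(m)$ and $k$ blocks.
The first is universal, the last has length $j$, and all but the last have length one.
So $\phi_m$ has the required prefix and size, and it can be written down in space $O(m)$.

By Lemma~\ref{lem:tab}, $K_{n,x}\models\phi_m$ iff $P$ has a tableau at width $W_k$.
Lemma~\ref{lem:machines}(b) now gives (i).
For (ii), it remains to check that $P$ has room for $S(n,m)$ cells.
Let $s=\frac14W_1\log_2W_1$.
Since $m\geq4$, we have $W_1\geq4\cdot2^mn^j$ and $\log_2W_1\geq\log n$.
Thus $s\geq2^mn^j\log n$, which settles the case $k=1$.
For $k\geq2$, Lemma~\ref{lem:machines}(a) gives
\[
W_2-2\ \geq\ W_1!\ \geq\ (W_1/2)^{W_1/2}\ \geq\ 2^s
\]
and $W_{r+1}-2\geq2^{W_r-2}$ for $r\geq2$.
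Therefore $W_k-2\geq\exp_{k-1}(s)\geq S(n,m)$.
\end{proof}

\end{document}
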